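\documentclass[a4paper]{article}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\title{\Large Isospectral hypersurfaces of Euclidean space\\ with different topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq3$, arbitrarily large families of isospectral, smooth,
closed hypersurfaces embedded in $\RR^{n+1}$ are constructed. The
members of a family have the same spectrum on forms of every degree,
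yet their first homology groups are pairwise nonisomorphic. Hence one
can hear neither the shape nor the homotopy type of a Euclidean
hypersurface. The spectra of the Jacobi operator and of the Hamiltonian
of a confined quantum particle also coincide. We further show that no
construction based on Riemannian coverings can yield real-analytic
examples.
\end{abstract}

\section{Introduction}

Two closed Riemannian manifolds are \emph{isospectral} if their
Laplacians have the same eigenvalues, counted with multiplicity. By a
\emph{closed hypersurface} we shall always mean a compact, connected,
$C^\infty$ manifold without boundary which is embedded in $\RR^{n+1}$
with codimension one and carries the induced metric.

The question of whether the spectrum determines the shape of a
vibrating body~\cite{Ka66} has a negative answer in many settings.
Isospectral, nonisometric examples are known among flat
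tori~\cite{Mi64}, hyperbolic manifolds~\cite{Vi80} and lens
spaces~\cite{Ik80}, and Sunada's theorem~\cite{Su85} produces many
more, which may differ in their torsion homology~\cite{BP16}. In
Euclidean space one has the domains of Urakawa~\cite{Ur82} and of
Gordon, Webb and Wolpert~\cite{GWW92}, as well as Buser's flat
surfaces in $\RR^3$~\cite{Bu86}, which are the closest antecedent of
our examples. All these Euclidean examples have a boundary with
corners. In the positive direction, certain surfaces of revolution are
determined by their spectrum within their class~\cite{BH84,Ze98}.

For closed hypersurfaces of dimension $n\geq3$ we are not aware of any
previous answer. The classical examples are of no use here, since a
closed hypersurface has positive sectional curvature at some point,
and is a sphere if this happens at every point. There is also an
obstacle to Sunada's method. It produces locally isometric manifolds,
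whereas a hypersurface is locally rigid wherever its second
fundamental form $\II$ has rank at least three. One must therefore
assemble the same rigid pieces in different patterns, in such a way
that each assembly closes up exactly and has no self-intersections.

We shall prove that this can be done in every dimension $n\geq3$. More
precisely, we construct arbitrarily many closed hypersurfaces in
$\RR^{n+1}$, no two of them homotopy equivalent, on which the operator
\begin{equation}\label{L}
\cL_{\alpha\beta}=\Delta+\alpha\,(\tr\II)^2+\beta\,|\II|^2
\end{equation}
has the same spectrum for all values of the coupling constants
$\alpha,\beta\in\RR$. Here $\Delta\geq0$ is the Hodge Laplacian on
forms of any given degree. Besides the Laplacian, the family~\eqref{L}
contains the Jacobi operator $\cL_{0,-1}$ and the Hamiltonian
$\cL_{1/4,-1/2}$ of a quantum particle confined to the
hypersurface (cf.~\cite{dC81}). The condition $n\geq3$ is necessary for
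this statement, because the spectrum of a closed orientable surface
determines its genus.

The argument has three parts. In Sec.~\ref{S:embed} we construct tubes
whose length in space can be changed without changing their metric,
and use them to embed any finite list of coverings of a certain kind.
In Sec.~\ref{S:spec} we choose these coverings so that their spectra
agree and their homology does not. In Sec.~\ref{S:rigid} we explain
how the examples get around local rigidity and why they cannot be
analytic.

\section{Telescopic tubes and embedding of the coverings}
\label{S:embed}

Fix $n\geq3$. We write the points of $\RR^{n+1}$ as
$(x,z)\in\RR^n\times\RR$ and denote the standard basis by
$e_1,\dots,e_n,e_z$. Let $V\subset\RR^n$ be the closed
$\frac18$-neighborhood of the circle of radius $\frac14$ centered at
the origin of the $(x_1,x_2)$-plane. We orient this circle and call it
the \emph{core} of the solid torus $V$. Let $\nu$ be the outer unit
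normal of $\Sigma:=\partial V$ and put $\ep=\frac1{16}$. The parallel
hypersurfaces
\[
\Sigma_r=\{\sigma+r\nu(\sigma):\sigma\in\Sigma\}\,,\qquad 0\leq r\leq\ep\,,
\]
are embedded, pairwise disjoint and contained in the ball
$|x|<\frac12$. We call their induced metrics $g_r$ and regard them as
metrics on $\Sigma$.

An embedded unit speed curve $(r(s),z(s))$ in the strip
$0\leq r\leq\ep$ defines an embedded tube
\begin{equation}\label{tube}
(\sigma,s)\mapsto\big(\sigma+r(s)\,\nu(\sigma),\,z(s)\big)\,,
\end{equation}
whose metric $\dd s^2+g_{r(s)}$ does not involve $z$. Moreover, if two
curves have the same function $r$ and their functions $z'$ agree up to
a constant sign on some interval, then the corresponding portions of
the tubes differ by a translation or a reflection. Thus the functions
$(\tr\II)^2$ and $|\II|^2$ agree there too. Reflecting part of a
surface across a planar region is a classical source of isometric,
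noncongruent embeddings (cf.~\cite{Sa62}). We shall use it to
prescribe the distance between the ends of a tube.

\begin{lemma}\label{L:tel}
Let $\delta_1,\dots,\delta_N>0$. For every sufficiently large $\ell$
there are smooth embedded unit speed curves
\[
(r,z_i):[0,S]\to[0,\ep]\times[0,\ell+\delta_i]\,,\qquad 1\leq i\leq N\,,
\]
with $S$ and $r$ independent of $i$, such that:
\begin{enumerate}
\item The $i$-th curve runs from $(0,0)$ to $(0,\ell+\delta_i)$, and
coincides with the axis $r=0$ in the regions $z\leq1$ and
$z\geq\ell+\delta_i-1$.
\item Each $s\in[0,S]$ has a neighborhood on which $z_i'=\pm z_1'$,
with a constant sign.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $h=\frac12\sum_j\delta_j$. Take smooth functions $\chi_j\geq0$,
supported in pairwise disjoint closed subintervals of
$(\ep/3,2\ep/3)$, with $\int\chi_j=\delta_j/2$, and define
\[
f_i(r)=\int_0^r\Big(\chi_i-\sum_{j\neq i}\chi_j\Big)\,.
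\]
Then $|f_i|\leq h$, the function $f_i$ vanishes near $\ep/3$ and equals
$\delta_i-h$ near $2\ep/3$, and $|f_i'|=\sum_j\chi_j$ does not depend
on $i$. For $\ell\geq2h+6$, we form the $i$-th curve from the following
pieces:
\begin{enumerate}
\item[(a)] the segment from $(0,0)$ to $(0,h+2)$;
\item[(b)] a convex arc turning from the vertical to the horizontal
direction and ending at $(\ep/3,h+3)$;
\item[(c)] the graph $z=h+3+f_i(r)$, up to the point
$(2\ep/3,\delta_i+3)$;
\item[(d)] a convex arc turning back to the vertical direction and
ending at $(\ep,\delta_i+4)$;
\item[(e)] the segment from there to $(\ep,\delta_i+2h+4)$;
\item[(f)] the graph of a nonincreasing function $r(z)$, ending at
$(0,\delta_i+2h+5)$;
\item[(g)] the segment from there to $(0,\ell+\delta_i)$.
\end{enumerate}
The arcs (b), (d) and (f) are chosen to be straight near their ends,
so that the curve is smooth, and independent of $i$ up to vertical
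translation.

Along (a)--(e) the coordinate $r$ is nondecreasing, and $z$ increases
on every interval where $r$ is constant. The pieces (f) and (g) form a
graph over the $z$-axis which lies above the previous ones. Hence the
curve is embedded, and the first property is clear. Up to translation,
only (c) depends on $i$. Its arc length element
$(1+f_i'^2)^{1/2}\,\dd r$ does not, and $f_i'=\pm f_1'$ with a locally
constant sign. This gives the remaining assertions.
\end{proof}

Next we construct the block to which the tubes will be attached. It
depends on integers $k,m\geq1$ and on vectors $w_a^\pm\in\ZZ^k$,
$1\leq a\leq m$, which will be specified in Sec.~\ref{S:spec}. Put
\[
y_a^+=20a\,,\qquad y_a^-=20a-10\,,\qquad V_a^\pm=V+y_a^\pm e_2\,.
\]
All homology and cohomology groups are taken with integer coefficients.

\begin{lemma}\label{L:block}
There is a compact, connected, smooth domain $D\subset\RR^n$
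containing all the tori $V_a^\pm$ in its interior, together with an
isomorphism $H_1(D)\cong\ZZ^k$ which takes the core of $V_a^\pm$ to
$w_a^\pm$. Furthermore, $H_{n-2}(D)$ is torsion-free.
\end{lemma}

\begin{proof}
The $(n-2)$-sphere of radius $\frac3{16}$ in the normal space at a
point of a core misses all the solid tori, links that core once and
does not link the other cores. Different points give disjoint spheres.
For each $1\leq j\leq k$, choose a collection of such spheres,
oriented so that their total linking number with the core of $V_a^\pm$
is the $j$-th entry of $w_a^\pm$, and add a small unlinked sphere so
that the collection is nonempty. We take all the spheres to be
disjoint.

The complement of the tori and the spheres is connected. We can
therefore form the oriented connected sum of the $j$-th collection
along thin bands in this complement, obtaining disjoint, connected,
oriented closed submanifolds $S_1,\dots,S_k$ of codimension two. As the
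bands miss the tori, the linking numbers are unchanged. Let $D$ be a
large closed ball minus thin open tubular neighborhoods of the $S_j$.
By Alexander duality in $\RR^n\cup\{\infty\}$,
\[
\widetilde H_i(D)\cong
\widetilde H^{n-i-1}\big(S_1\cup\dots\cup S_k\cup\{\infty\}\big)\,.
\]
For $i=0$ this shows that $D$ is connected. For $i=1$ it shows that
the linking numbers with the $S_j$ define an isomorphism
$H_1(D)\to\ZZ^k$. For $i=n-2$ the right-hand side is a first
cohomology group, so it has no torsion.
\end{proof}

Our block is the set
\[
B=\big(D\times[-1,1]\big)\cup\bigcup_a\big(V_a^+\times[1,3]\big)
\cup\bigcup_a\big(V_a^-\times[-3,-1]\big)\,,
\]
with the corners at $z=\pm1$ rounded off in a small neighborhood. It
is homotopy equivalent to $D$. We refer to the faces
$V_a^\pm\times\{\pm3\}$ as its upper and lower \emph{ports}. Removing
their interiors from $\partial B$ leaves a smooth hypersurface $T$
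with boundary. This hypersurface is connected, since topologically it
is the double of $D$ minus tubular neighborhoods of some circles.

By a \emph{pattern} we mean a finite set $X$ with permutations
$\pi_1,\dots,\pi_m$ generating a transitive group. Its graph has
vertex set $X$ and an edge $(\xi,a)$ from $\xi$ to $\pi_a\xi$ for all
$\xi$ and $a$, so it is a connected covering of the bouquet of $m$
circles. As in~\cite{Bu86}, we glue blocks according to this graph.
Take a copy $B_\xi$ of $B$ for each $\xi\in X$. For each edge
$(\xi,a)$, join the $a$-th upper port of $B_\xi$ to the $a$-th lower
port of $B_{\pi_a\xi}$ by a copy of $V\times[0,1]$, identifying each
port with $V$ by translation. The result is a compact manifold
$\Omega_X$ with connected boundary. If $*$ denotes the one-point
pattern, then
\begin{equation}\label{cover}
\partial\Omega_X\to\partial\Omega_*
\end{equation}
is a covering. It is the pullback of the covering of graphs under the
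map from $\partial\Omega_*$ to the bouquet which collapses $T$ to the
vertex and projects each tube $\Sigma\times[0,1]$ onto a loop.

\begin{theorem}\label{T:embed}
Consider any finite list of patterns that includes $*$. For each $X$ in
the list, $\Omega_X$ embeds in $\RR^{n+1}$ as a smooth domain.
Moreover, there are smooth embeddings of the manifolds
$\partial\Omega_X$ onto closed hypersurfaces $M_X\subset\RR^{n+1}$
such that each map $M_X\to M_*$ given by~\eqref{cover} is a Riemannian
covering which preserves $(\tr\II)^2$ and $|\II|^2$.
\end{theorem}

\begin{proof}
We first embed $\Omega_X$, disregarding the metric. Let $Y$ be a
multiple of $10$ such that $B\subset\{|x|<Y/2\}$. Number the points of
$X$ by consecutive integers and place the blocks at the disjoint
positions $B_\xi=B+\xi Ye_2$. The two ports to be joined by an edge
$e=(\xi,a)$ are centered at the points $y_e^\pm e_2\pm3e_z$, where
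\[
y_e^+=\xi Y+y_a^+\,,\qquad y_e^-=(\pi_a\xi)\,Y+y_a^-\,.
\]
For a given pattern, all the numbers $y_e^\pm$ are distinct multiples
of $10$. Assign distinct positive multiples $t_e$ of $10$ to the edges
and set $\rho_e=R+t_e$, where $R$ is a large number common to all the
patterns. In the three-space with coordinates $(x_1,x_2,z)$, join the
centers of the ports by the polygonal line
\begin{multline*}
(0,y_e^+,3)\to(0,y_e^+,\rho_e)\to(\rho_e,y_e^+,\rho_e)
\to(\rho_e,\rho_e,\rho_e)\to(\rho_e,\rho_e,-\rho_e)\\
\to(\rho_e,y_e^-,-\rho_e)\to(0,y_e^-,-\rho_e)\to(0,y_e^-,-3)\,,
\end{multline*}
whose sides we number from $1$ to $7$.

If $R$ is large, the lines of two different edges of $X$ are at
distance at least $10$. Indeed, the sides $2,\dots,6$ lie on the
boundary of the cube $[-\rho_e,\rho_e]^3$, and these boundaries are at
least $10$ apart. The sides $1$ and $7$ lie in the plane $x_1=0$, so
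they are far from all the sides $3,4,5$, which have $x_1>R$. They are
separated from the sides $1,2,6,7$ of any other line by the value of
$x_2$. Nonadjacent sides of one line are also at least $10$ apart, and
the sides $2,\dots,6$ are far from the blocks.

We round off every corner with the same smooth convex plane arc, chosen
to have curvature at most $1$ and to agree with the two sides beyond
distance $2$ from the vertex. The normal disks of radius $\frac12$
along the resulting curves then fill disjoint embedded tubular
neighborhoods in $\RR^{n+1}$, which meet the blocks only at the
corresponding ports. Now carry the upper port along its curve by
parallel transport in the normal bundle. The vectors $e_3,\dots,e_n$
stay fixed, while the six corners take the pair $(e_1,e_2)$
successively to
\[
(-e_z,e_2),\quad(-e_z,-e_1),\quad(-e_2,-e_1),\quad
(e_z,-e_1),\quad(e_z,e_2),\quad(e_1,e_2)\,.
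\]
Thus the upper port arrives exactly at the lower one, and the total
transport is a translation. The blocks and the swept solid tubes
therefore form an embedded copy of $\Omega_X$.

Each tube of $\partial\Omega_X$ consists of six elbows and seven
straight cylinders over $\Sigma$. When expressed in the parallel
frame, the $j$-th elbow depends only on $j$. The $j$-th cylinder has
length $c_jR+b$, where $c_4=2$ and $c_j=1$ for $j\neq4$. The number
$b$ depends on $X$, $e$ and $j$, but not on $R$. Write its finitely
many values as $\delta_1-C,\dots,\delta_N-C$ with $\delta_i>0$, and
take $R$ so large that Lemma~\ref{L:tel} applies to both $\ell=R-C$
and $\ell=2R-C$.

Working in the parallel frame, we replace each cylinder of length
$\ell+\delta_i$ by the tube~\eqref{tube} defined by the $i$-th curve
of Lemma~\ref{L:tel}. The new piece agrees with the old one near its
ends and stays inside the same portion of the tubular neighborhood. We
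thus obtain a smooth embedded hypersurface $M_X$ diffeomorphic to
$\partial\Omega_X$. In the coordinates $(\sigma,s)$, the metric of the
$j$-th new piece and its functions $(\tr\II)^2$ and $|\II|^2$ depend
only on $j$. The corresponding statement holds for the elbows and for
the copies of $T$, and these pieces are always attached by the
identity of $\Sigma$. Mapping each piece onto its counterpart in $M_*$
gives the required Riemannian covering.
\end{proof}

\section{Spectrum and homology of the hypersurfaces}
\label{S:spec}

We shall now compare the hypersurfaces $M_X$ for different patterns.
Their spectra are handled by Sunada's argument~\cite{Su85}, in its
representation-theoretic form~\cite{Be92}. Each pattern defines a
permutation representation $\CC[X]$ of the free group $F_m$.

\begin{proposition}\label{P:sunada}
If the representations $\CC[X]$ and $\CC[X']$ are equivalent, then
$\cL_{\alpha\beta}$ has the same spectrum on $M_X$ and $M_{X'}$, for
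all $\alpha,\beta$ and in every degree.
\end{proposition}

\begin{proof}
Forms on $M_X$ are forms on $M_*$ with values in the flat Hermitian
bundle with monodromy $\pi_1(M_*)\to F_m\to\mathrm U(\CC[X])$. By
Theorem~\ref{T:embed}, the operator~\eqref{L} on $M_X$ corresponds to
the twisted Hodge Laplacian plus the scalar potential
$\alpha(\tr\II)^2+\beta|\II|^2$ of $M_*$. Equivalent unitary
representations are unitarily equivalent, so they define isomorphic
flat Hermitian bundles.
\end{proof}

In contrast, the homology depends on the integral representation
$\ZZ[X]$. We denote the torsion subgroup by $\Tor$ and set
\begin{equation}\label{CX}
C_X=\big(\ZZ^k\otimes\ZZ[X]\big)\big/
\big\langle w_a^+\otimes\xi-w_a^-\otimes\pi_a\xi:
\xi\in X,\ 1\leq a\leq m\big\rangle\,.
\end{equation}

\begin{proposition}\label{P:hom}
The group $\Tor H_1(M_X)$ is the direct sum of $\mu$ copies of
$\Tor C_X$, where $\mu=2$ if $n=3$ and $\mu=1$ if $n\geq4$.
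\end{proposition}

\begin{proof}
The decomposition of $\Omega_X$ into blocks and solid tubes yields the
Mayer--Vietoris sequence
\[
\bigoplus_eH_i(V)\to\bigoplus_\xi H_i(B_\xi)\to H_i(\Omega_X)
\to\bigoplus_eH_{i-1}(V)\,,
\]
whose last term is free. For $i=1$ the cokernel of the first arrow is
$C_X$, by Lemma~\ref{L:block}. Hence $\Tor H_1(\Omega_X)\cong\Tor C_X$.
For $n\geq4$ and $i=n-2$ the first term vanishes and the second one is
torsion-free, so $H_{n-2}(\Omega_X)$ is torsion-free.

Regard $\Omega_X$ as a domain in the sphere
$\RR^{n+1}\cup\{\infty\}$ and let $\Omega'$ be the closure of its
complement. The Mayer--Vietoris sequence and Alexander duality give
\[
H_1(M_X)\cong H_1(\Omega_X)\oplus H_1(\Omega')
\cong H_1(\Omega_X)\oplus H^{n-1}(\Omega_X)\,.
\]
By the universal coefficient theorem, the torsion of the last summand
is isomorphic to $\Tor H_{n-2}(\Omega_X)$. This group is $\Tor C_X$ if
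$n=3$ and is trivial otherwise.
\end{proof}

It remains to choose the patterns and the vectors $w_a^\pm$. We use
the almost conjugate subgroups of finite Heisenberg groups considered
by Brooks, Gornet and Gustafson~\cite{BGG98}, and we check the
properties that we need. Let $p$ be a prime and $q=p^2$. Let $G$ be
the set $\FF_q^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab')\,.
\]
Writing $\FF_q=\{\lambda_1,\dots,\lambda_q\}$, we define
\[
K_i=\{(a,0,\lambda_ia^p):a\in\FF_q\}\,,\qquad X_i=G/K_i\,.
\]
Since $a\mapsto a^p$ is additive, each $K_i$ is a subgroup of order
$q$. Conjugation by $(a',b',c')$ acts as
\begin{equation}\label{conj}
(a,0,c)\mapsto(a,0,c-ab')\,,
\end{equation}
and this has two consequences.

First, for $a\neq0$ the conjugacy class of $(a,0,c)$ is
$\{a\}\times\{0\}\times\FF_q$. Every $K_i$ meets it exactly once, so
all the $K_i$ meet each conjugacy class of $G$ in the same number of
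elements. The character of $\CC[X_i]$ at an element $g$ with class
$[g]$ is
\[
\frac{|G|\,\big|[g]\cap K_i\big|}{\big|[g]\big|\,|K_i|}\,.
\]
Hence the representations $\CC[X_i]$ of $G$ are all equivalent.

Second, the map~\eqref{conj} takes $K_i$ onto $K_j$ if and only if the
polynomial $(\lambda_i-\lambda_j)a^p-b'a$ vanishes for all
$a\in\FF_q$. As $p<q$, this means that $i=j$ and $b'=0$. Thus the
subgroups $K_i$ are pairwise nonconjugate and their normalizers have
order $q^2$. Consequently,
\begin{equation}\label{fixed}
\#\{\text{fixed points of $K_j$ in $X_i$}\}=
\begin{cases}q&\text{if }i=j\,,\\0&\text{if }i\neq j\,.\end{cases}
\end{equation}
Our main result follows by arranging that the group~\eqref{CX} records
these numbers.

\begin{theorem}\label{T:main}
Let $n\geq3$ and let $q$ be the square of a prime. There are $q$
smooth closed hypersurfaces embedded in $\RR^{n+1}$ whose first
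homology groups are pairwise nonisomorphic, and on which
$\cL_{\alpha\beta}$ has the same spectrum for all $\alpha,\beta\in\RR$
and on forms of every degree. In particular, they are isospectral and
no two of them are homotopy equivalent.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_J$ be the list of subgroups in which each $K_i$
appears exactly $i$ times. We take $\ZZ^k$ to be the free abelian
group on the symbols $u_j$ and $v_{j,g}$, where $1\leq j\leq J$ and
$g\in P_j$. The labels $a$ are of three kinds, and each of them is
assigned two vectors $w_a^\pm$ and an element $g_a\in G$:
\[
\begin{array}{l|ccc}
\text{label }a&w_a^+&w_a^-&g_a\\ \hline
(j,g)\text{ with }g\in P_j&v_{j,g}&u_j&g\\
j\in\{1,\dots,J\}&\sum_{g\in P_j}v_{j,g}&0&1\\
g\in G&0&0&g
\end{array}
\]
Let $\pi_a$ act on $X_i$ as $g_a$. The labels of the third kind ensure
transitivity, so each $X_i$ is a pattern. We apply
Theorem~\ref{T:embed} to the list $*,X_1,\dots,X_q$. The
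representations $\CC[X_i]$ are equivalent, so the statement about the
spectra follows from Proposition~\ref{P:sunada}.

Let us compute $C_X$ for $X=X_i$. The labels of the first kind give
the relations $v_{j,g}\otimes\xi=u_j\otimes g\xi$, which eliminate the
generators $v_{j,g}\otimes\xi$. Those of the third kind give no
relations, and those of the second kind leave us with
\[
C_X\cong\bigoplus_{j=1}^J\ZZ[X]\Big/
\Big\langle\sum_{g\in P_j}g\xi:\xi\in X\Big\rangle\,.
\]
If $\xi$ lies in the $P_j$-orbit $O$, then $\sum_{g\in P_j}g\xi$ is
$q/|O|$ times the sum of the elements of $O$. The latter sum is a
primitive vector of $\ZZ[O]$, and therefore
\[
\Tor C_X\cong\bigoplus_{j=1}^J\ \bigoplus_{O\in P_j\backslash X}
\ZZ\big/\tfrac q{|O|}\ZZ\,.
\]
This is a direct sum of cyclic $p$-groups, in which the summands of
order $q$ correspond to fixed points. By~\eqref{fixed} and the choice
of the $P_j$, there are exactly $iq$ of them.
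Proposition~\ref{P:hom} then shows that the primary decomposition of
$H_1(M_{X_i})$ contains exactly $\mu iq$ summands $\ZZ/q\ZZ$. This
number is an invariant of the group and determines $i$.
\end{proof}

\section{Rigidity and the regularity of the examples}
\label{S:rigid}

The hypersurfaces of Theorem~\ref{T:main} are not merely locally
isometric. Near every point, the covering $M_X\to M_*$ is the
restriction of an isometry of $\RR^{n+1}$, as local rigidity demands
wherever $\II$ has rank at least three. This isometry changes only
when one crosses a flat region of a telescopic tube, where it is
composed with the reflection in the hyperplane containing that region.

Such regions are not available on a closed analytic hypersurface. In
fact, a simple consequence of the Beez--Killing theorem shows that the
lack of analyticity is inherent in the use of coverings.

\begin{proposition}\label{P:analytic}
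Let $M,M'\subset\RR^{n+1}$ be closed real-analytic hypersurfaces, with
$n\geq3$. If a nonempty open subset of $M$ is isometric to an open
subset of $M'$, then $M$ and $M'$ are congruent.
\end{proposition}

\begin{proof}
The form $\II$ is definite at a point of $M$ farthest from the origin.
By analyticity it has rank $n$ on a dense open subset of $M$, so we
may assume that it does on the domain of the isometry, and that this
domain is connected. The Beez--Killing theorem~\cite[Ch.~VII]{KN69}
states that an isometry from a connected hypersurface with
$\operatorname{rank}\II\geq3$ onto another hypersurface is the
restriction of an isometry of $\RR^{n+1}$. After moving $M$, we may
thus suppose that $M$ and $M'$ share an open set.

The set of points at which the germs of $M$ and $M'$ coincide is open
in both hypersurfaces. At a limit point of this set they have the same
tangent hyperplane, and they are the graphs over it of two analytic
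functions which agree on an open set. Hence the set is also closed,
and $M=M'$.
\end{proof}

\begin{remark}
By Proposition~\ref{P:analytic}, two noncongruent, isospectral,
analytic closed hypersurfaces of dimension $n\geq3$ would have to be
nowhere locally isometric. We do not know whether they exist. Our
method does not give convex or simply connected examples either, and
we make no claim about the Dirichlet or Neumann spectra of the
enclosed domains.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BP16}
A. Bartel and A. Page, Torsion homology and regulators of isospectral
manifolds, J. Topol. 9 (2016) 1237--1256.

\bibitem{Be92}
P. B\'erard, Transplantation et isospectralit\'e I, Math. Ann. 292
(1992) 547--559.

\bibitem{BGG98}
R. Brooks, R. Gornet and W.H. Gustafson, Mutually isospectral Riemann
surfaces, Adv. Math. 138 (1998) 306--322.

\bibitem{BH84}
J. Br\"uning and E. Heintze, Spektrale Starrheit gewisser
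Drehfl\"achen, Math. Ann. 269 (1984) 95--101.

\bibitem{Bu86}
P. Buser, Isospectral Riemann surfaces, Ann. Inst. Fourier 36 (1986)
167--192.

\bibitem{dC81}
R.C.T. da Costa, Quantum mechanics of a constrained particle, Phys.
Rev. A 23 (1981) 1982--1987.

\bibitem{GWW92}
C. Gordon, D. Webb and S. Wolpert, Isospectral plane domains and
surfaces via Riemannian orbifolds, Invent. Math. 110 (1992) 1--22.

\bibitem{Ik80}
A. Ikeda, On lens spaces which are isospectral but not isometric, Ann.
Sci. \'Ecole Norm. Sup. 13 (1980) 303--315.

\bibitem{Ka66}
M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly 73
(1966), no.~4, part~II, 1--23.

\bibitem{KN69}
S. Kobayashi and K. Nomizu, \emph{Foundations of Differential
Geometry}, Vol.~II, Interscience, New York, 1969.

\bibitem{Mi64}
J. Milnor, Eigenvalues of the Laplace operator on certain manifolds,
Proc. Nat. Acad. Sci. USA 51 (1964) 542.

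\bibitem{Sa62}
R. Sacksteder, The rigidity of hypersurfaces, J. Math. Mech. 11 (1962)
929--939.

\bibitem{Su85}
T. Sunada, Riemannian coverings and isospectral manifolds, Ann. of
Math. 121 (1985) 169--186.

\bibitem{Ur82}
H. Urakawa, Bounded domains which are isospectral but not congruent,
Ann. Sci. \'Ecole Norm. Sup. 15 (1982) 441--456.

\bibitem{Vi80}
M.-F. Vign\'eras, Vari\'et\'es riemanniennes isospectrales et non
isom\'etriques, Ann. of Math. 112 (1980) 21--32.

\bibitem{Ze98}
S. Zelditch, The inverse spectral problem for surfaces of revolution,
J. Differential Geom. 49 (1998) 207--264.

\end{thebibliography}

\end{document}
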